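\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{thmprime}{Theorem \ref{t:res}$'$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\HH{\mathscr H}
\newcommand\OO{\mathcal O}
\newcommand\sD{\mathsf D}
\newcommand\sK{\mathsf K}
\newcommand\Rexp{\RR_{\mathrm{an,exp}}}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\msupp{SS}

\begin{document}

\title[Convex resolutions of constructible sheaves]{Convex resolutions of constructible sheaves\\ on real vector spaces}
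\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After convolution with one convex body, which is an invertible operation, every compactly supported subanalytically constructible sheaf on $\RR^n$ has a functorial resolution of length at most $2n$ by constant sheaves on convex bodies. This yields a presentation of the constructible derived category by generators and relations, and it determines the invertible objects. It also provides, for every cone, a twisted form of the barcode resolutions and conic stratifications conjectured by Kashiwara and Schapira. For round cones the twist cannot be omitted.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview and motivation}

A compactly supported constructible sheaf on the real line is a finite direct sum of constant sheaves on intervals. This is the barcode of persistent homology with one parameter. No such decomposition exists in higher dimension. The program of Kashiwara and Schapira \cite{KS18,KS21} and of Miller \cite{Mil20,Mil23} replaces it with a resolution: a finite complex of constant sheaves on simple sets, whose differentials are matrices of scalars. For piecewise linear (PL) sheaves the program succeeds, and the simple sets are polyhedra.

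The sheaves that come from smooth or semialgebraic data are curved, and for them two things go wrong. First, a sheaf that jumps along a saddle cannot be assembled from finitely many convex sets, because no convex set has a saddle in its boundary. Second, suppose that convexity is given up and the sets are only asked to be upsets or downsets for the partial order defined by a cone, as in \cite{Mil23}. For the round cone in $\RR^3$, a finite resolution can still fail to exist (Example~\ref{e:round}).

This paper shows that a single invertible operation, convolution with a convex body, removes both obstructions. Convex bodies turn out to behave like an ample family of line bundles on a projective variety. After a twist, every constructible sheaf has a finite resolution by them, and the dimension bounds its length.

\subsection*{Results and proofs}

The main result is Theorem~\ref{t:res}. Fix a subanalytic triangulation of a compact subset of $\RR^n$. The theorem produces a convex body $K$ and finitely many convex bodies $K_\sigma$, open half-spaces $U_\sigma$, and integers $0\le c(\sigma)\le n$ with the following property. For every derived sheaf $F$ that is constructible for the triangulation, the convolution $F*\kk_K$ is naturally isomorphic to a complex with terms
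\[
  C^j(F)=\bigoplus_\sigma H^{j-c(\sigma)}(U_\sigma;F)\otimes\kk_{K_\sigma}.
\]
Thus the multiplicities are values of the persistent homology transform of $F$, and a sheaf in degree $0$ is resolved in degrees $0,\dots,2n$. No information is lost, since $\kk_K$ has a convolution inverse. Such resolutions characterize constructibility (Theorem~\ref{t:res}$'$).

There are three consequences. The derived category of compactly supported constructible sheaves is generated by formal Minkowski differences of convex bodies, and the only relations are those of Mayer--Vietoris (Theorem~\ref{t:pres}). These differences and their shifts are all of the invertible objects (Theorem~\ref{t:pic}). Finally, for every closed cone, polyhedral or not, a compactly supported constructible sheaf with microsupport in the polar cone acquires after the twist a finite resolution by convex downsets and a finite conic stratification (Corollaries~\ref{c:downset} and~\ref{c:strat}). These are the two kinds of structure sought in \cite[Conjecture~3.20]{KS21} and \cite[Conjecture~3.17]{KS17}.

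The proof takes place on the space of half-spaces of $\RR^n$. There a convex body becomes the region below the graph of its support function, and convolution with it becomes a shear (Section~\ref{s:convex}). After a bi-Lipschitz change of coordinates, the transform of $F$ is resolved by closed Lipschitz cells. The key step is Lemma~\ref{l:sweep}: if a cone is narrow enough, at very different rates in different coordinates, then its translates meet these cells in contractible sets. Sweeping by that cone turns each cell into the region below a Lipschitz graph without changing the sheaf. One shear then makes all of these graphs convex (Proposition~\ref{p:dc}).

Two limitations should be noted. The differences between the support functions of $K_\sigma$ and $K$ are subanalytic, but the bodies themselves are only shown to be definable in the o-minimal structure $\Rexp$. And the bound $2n$ is not shown to be optimal; the best bound is at least $n$ (Remark~\ref{r:length}).

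\subsection*{Polytopes vs.\ convex bodies}

For PL sheaves no twist is needed, since closed simplices already give a resolution. Kashiwara and Schapira prove that convex polyhedra generate the PL categories, with or without a polyhedral cone \cite{KS21}, and Miller derives PL resolutions from his syzygy theorem for poset modules \cite[Corollary~5.1]{Mil23}. Theorem~4.5 and Corollary~5.2 of \cite{Mil23} assert untwisted resolutions and stratifications for all subanalytic cones. Example~\ref{e:round} shows that they do not hold in that generality (see Remark~\ref{r:miller}), and they are not used here.

The analogy with line bundles comes from the coherent-constructible correspondence. There lattice polytopes correspond to ample line bundles on toric varieties \cite{FLTZ}, and twisted polytope sheaves correspond to arbitrary line bundles \cite{Zho}. In that setting, short resolutions by line bundles are due to Hanlon, Hicks, and Lazarev \cite{HHL} and to Favero and Sapronov \cite{FS}. The formula for $C^j(F)$ is modeled on Beilinson's resolution \cite{Bei}. These results concern sheaves that jump along flat walls, while the sheaves here may jump along any subanalytic set.

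At the level of Euler characteristics, Minkowski differences were studied by Pukhlikov and Khovanskii for polytopes \cite{PK}. Lipschitz support functions of arbitrary constructible functions were studied by Br\"ocker \cite{Bro} and Bernig \cite{Ber}. Benchoufi \cite{Ben} characterizes invertible constructible sheaves by their projections to lines and factors the PL ones into two convex pieces. Theorem~\ref{t:pic} removes the PL hypothesis from that factorization. The half-space transform is standard. It is a Fourier--Sato transform \cite[\S3.7]{KS90}, and it is the sheaf form of the persistent homology transform \cite{TMB,ACM}.

\section{Convex bodies and half-spaces}\label{s:convex}

This section fixes notation and records how the half-space transform treats convex bodies. The following is in force throughout.

\begin{hyp}\label{h:V}
$\kk$ is a field, and $V$ is a Euclidean space of dimension $n\ge1$.
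\end{hyp}

\begin{remark}\label{r:conventions}
These conventions are used without further mention.
\begin{enumerate}
\item Notation for sheaves follows \cite{KS90}. A \emph{derived sheaf} is an object of the bounded derived category of sheaves of $\kk$-vector spaces. The \emph{convolution} of derived sheaves on a vector space is $F*G=Rs_!(F\boxtimes G)$, where $s$ is addition.
\item \emph{Subanalytic} means globally subanalytic. For bounded sets and for cones this is the usual notion. Basic o-minimal facts, such as cell decomposition and definable choice, are taken for granted.
\item $\sD(V)$ is the category of constructible derived sheaves on $V$ with compact support. Let $\Delta$ be a subanalytic triangulation of a compact subset of $V$. Then $\sD_\Delta\subseteq\sD(V)$ consists of the objects that vanish off this subset and have locally constant cohomology on each open simplex. It is generated by the constant sheaves on the open simplices. Any finitely many objects of $\sD(V)$ lie in a common $\sD_\Delta$ \cite[Proposition~8.2.5]{KS90}.
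\item \emph{Homogeneous} means positively homogeneous of degree $1$.
\end{enumerate}
\end{remark}

\subsection{Convex complexes}

\begin{defn}
An \emph{indicator complex} is a bounded complex whose terms are finite direct sums of sheaves $\kk_A$, with $A$ nonempty, closed, and connected. It is a \emph{convex complex} if every $A$ is a \emph{convex body}, meaning a nonempty compact convex set.
\end{defn}

A morphism $\kk_A\to\kk_{A'}$ is a scalar multiple of restriction if $A'\subseteq A$, and it is zero otherwise. The differentials of an indicator complex are therefore matrices of scalars.

\begin{lemma}\label{l:fibers}
Let $C$ be an indicator complex and $\pi$ a continuous map of manifolds. Suppose that on each set $A$ occurring in $C$, the map $\pi$ is proper with empty or contractible fibers. Then $R\pi_!C$ is naturally isomorphic to the complex with the same matrices and with $\kk_{\pi(A)}$ in place of $\kk_A$.
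\end{lemma}
\begin{proof}
By proper base change, $\kk_{\pi(A)}\to R\pi_*\kk_A$ is an isomorphism. In particular the terms of $C$ are acyclic for $\pi_!$.
\end{proof}

The next fact is well known \cite{KS21,Ben}.

\begin{lemma}\label{l:inverse}
Let $K$ be a convex body with relative interior $K^\circ$. Then $\kk_K$ has the convolution inverse $\kk_K^{-1}=\kk_{-K^\circ}[\dim K]$.
\end{lemma}
\begin{proof}
The stalk of $\kk_K*\kk_{-K^\circ}$ at $x$ is the compactly supported cohomology of $K\cap(x+K^\circ)$. For $x=0$ this is $\kk[-\dim K]$. For $x\ne0$ it vanishes, because each line parallel to $x$ meets that set in a half-open interval or not at all.
\end{proof}

\subsection{The half-space transform}

\begin{defn}
The \emph{support function} of a convex body $K$ is $h_K(\xi)=\max_{x\in K}\xi(x)$ for $\xi\in V^*$. For any function $h$ on $V^*$, set
\[
  D_h=\{(\xi,t)\in V^*\times\RR\mid t\le h(\xi)\}.
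\]
Write $\HH$ for the group of homogeneous subanalytic Lipschitz functions on $V^*$, and $\HH(\RR^m)$ for the analogous group on $\RR^m$.
\end{defn}

Support functions of convex bodies are exactly the homogeneous convex functions $V^*\to\RR$, and $K'\subseteq K$ if and only if $h_{K'}\le h_K$.

\begin{defn}
Let $p$ and $q$ be the projections of $V\times(V^*\times\RR)$ to its two factors, and let $Z=\{(x,\xi,t)\mid t\le\xi(x)\}$. The \emph{half-space transform} of a compactly supported derived sheaf $F$ on $V$ is
\[
  \wh F=Rq_!(p^{-1}F\otimes\kk_Z).
\]
Its stalk at $(\xi,t)$ is $R\Gamma(\{\xi\ge t\};F)$.
\end{defn}

\begin{prop}\label{p:transform}
Let $F$ be a compactly supported derived sheaf on $V$.
\begin{enumerate}
\item\label{i:ff} The functor $F\mapsto\wh F$ is fully faithful, and $\wh F$ is conic. Moreover, $F$ is constructible if and only if $\wh F$ is.
\item\label{i:convex} The transform of a convex complex is naturally isomorphic to the complex with the same matrices and with $\kk_{D_{h_A}}$ in place of $\kk_A$.
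\item\label{i:shear} For a convex body $K$, the transform of $F*\kk_K$ is naturally isomorphic to the pushforward of $\wh F$ along the shear $(\xi,t)\mapsto(\xi,t+h_K(\xi))$.
\item\label{i:costalk} If $i_y$ is the inclusion of a point $y=(\xi,t)$, then $i_y^!\wh F\cong R\Gamma(\{\xi>t\};F)[-n-1]$.
\end{enumerate}
\end{prop}
\begin{proof}
Pull $F$ back to $V\times\RR_{>0}$ along $(v,s)\mapsto v/s$, and extend by zero to get a conic derived sheaf $\widetilde F$ on $V\times\RR$. The functor $F\mapsto\widetilde F$ is fully faithful. For the pairing $\langle(v,s),(\xi,t)\rangle=st-\xi(v)$, integrating out $s$ shows that the Fourier--Sato transform of $\widetilde F$ is $\wh F[-1]$. The Fourier--Sato transform is an equivalence \cite[Theorem~3.7.9]{KS90}, and both it and its inverse preserve constructibility \cite[\S8.4]{KS90}. This proves item~\ref{i:ff}.

Item~\ref{i:convex} is Lemma~\ref{l:fibers} for the map $q$. For item~\ref{i:shear}, the transform of $F*\kk_K$ is the integral transform of $F$ whose kernel is the direct image of the constant sheaf on
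\[
  \{(x,x',\xi,t)\mid x'\in K\text{ and }t\le\xi(x+x')\}
\]
under forgetting $x'$. By Lemma~\ref{l:fibers} this kernel is the constant sheaf on $\{t\le\xi(x)+h_K(\xi)\}$.

For item~\ref{i:costalk}, let $j$ be the inclusion of the interior of $Z$. Using $t-\xi(x)$ as a coordinate shows that $p^{-1}F\otimes\kk_Z\cong Rj_*j^{-1}p^{-1}F$. Now apply base change for $i_y^!$, first across $Rq_*$ and then across $Rj_*$, and use $p^{-1}=p^![-n-1]$.
\end{proof}

\section{Lipschitz cells and convex functions}\label{s:lipschitz}

This section supplies the metric geometry needed in Section~\ref{s:res}. It begins with four results from the literature.

\subsection{Subanalytic sets with metric control}

\begin{defn}
The only \emph{$M$-cell} in $\RR^0$ is the point. An $M$-cell in $\RR^m$ is a set
\[
  S=\{(x',t)\mid x'\in S'\text{ and }\alpha(x')<t<\beta(x')\},
\]
where $S'$ is an $M$-cell in $\RR^{m-1}$ and $\alpha<\beta$ are subanalytic $C^1$ functions on $S'$ with gradients of norm at most $M$.
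\end{defn}

Any two points of an $M$-cell are joined inside it by a path whose length is at most a constant times their distance, the constant depending only on $M$ and $m$ \cite{Kur,Paw}. In particular $\alpha$ and $\beta$ are Lipschitz, and they extend to $\ol{S'}$.

\begin{thm}\label{t:quoted}\mbox{}
\begin{enumerate}
\item\label{i:kurdyka} \cite{Kur} A bounded subanalytic set is a finite union of subanalytic submanifolds, in each of which the inner distance is at most a constant times the Euclidean distance.
\item\label{i:pawlucki} \cite{Paw} There is $M=M(m)$ such that every bounded open subanalytic subset of $\RR^m$ is the union of a nowhere dense set and finitely many sets that become $M$-cells after a permutation of coordinates.
\item\label{i:valette} \cite{Val05,Val21} If $A\subseteq\RR^m$ is subanalytic with empty interior, then a subanalytic bi-Lipschitz homeomorphism of $\RR^m$ carries $A$ into the union of the graphs of finitely many subanalytic Lipschitz functions $\RR^{m-1}\to\RR$.
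\item\label{i:clr} \cite{CLR} If $G(c,x)$ is subanalytic and is integrable in $c$ over $[0,1]^k$ for each $x$, then $\int_{[0,1]^k}G(c,x)\,dc$ is definable in $\Rexp$.
\end{enumerate}
\end{thm}

Item~\ref{i:pawlucki} is proved in \cite{Paw} for every o-minimal structure over every real closed field. By the compactness theorem it therefore holds in families. That is, for a subanalytic family of open sets, the parameter space splits into finitely many subanalytic pieces, over each of which the cells form finitely many subanalytic families with fixed permutations.

\begin{defn}\label{d:retraction}
Let $A\subseteq\RR^m$ be given by inequalities
\[
  a_j(x_1,\dots,x_{j-1})\le x_j\le b_j(x_1,\dots,x_{j-1})\qquad(1\le j\le m),
\]
where $a_j\le b_j$ are Lipschitz or infinite. The \emph{coordinate retraction} $r:\RR^m\to A$ is defined one coordinate at a time. The $j$th coordinate of $r(y)$ is the point of $[a_j,b_j]$ nearest to $y_j$, where $a_j$ and $b_j$ are evaluated at the earlier coordinates of $r(y)$.
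\end{defn}

The map $r$ is Lipschitz, with a constant depending only on $m$ and on the constants of the $a_j$ and $b_j$. It is subanalytic or homogeneous if they are.

\subsection{Towers}

\begin{defn}
A \emph{tower} on $\RR^0$ has one cell. A tower on $\RR^m$ consists of a tower on $\RR^{m-1}$ and functions $\theta_1\le\dots\le\theta_\ell$ in $\HH(\RR^{m-1})$, with $\ell\ge1$, such that each set $\{\theta_i=\theta_{i+1}\}$ is a union of cells. Its \emph{cells} are the graphs of the $\theta_i$ over the cells of $\RR^{m-1}$, together with the nonempty bands $\theta_i<x_m<\theta_{i+1}$ over those cells. Here $\theta_0=-\infty$ and $\theta_{\ell+1}=\infty$.
\end{defn}

Each cell $\sigma$ is a cone homeomorphic to a Euclidean space, and the origin is the only cell of dimension $0$. The closure $\ol\sigma$ has the form in Definition~\ref{d:retraction}. It is the union of $\sigma$ and cells of smaller dimension.

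\begin{lemma}\label{l:tower}
Given finitely many subanalytic cones in $\RR^m$, there are a tower and a homogeneous subanalytic bi-Lipschitz homeomorphism $\Phi$ of $\RR^m$ that carries each cone to a union of cells.
\end{lemma}
\begin{proof}
Use induction on $m$. Apply Theorem~\ref{t:quoted}.\ref{i:valette} to the union $A$ of the boundaries of the cones. This gives a homeomorphism $\Psi$, which may be assumed to fix the origin, and finitely many graphs.

For a subanalytic Lipschitz map $\psi$ with $\psi(0)=0$, the limit $d\psi(x)=\lim_{\varepsilon\to0^+}\psi(\varepsilon x)/\varepsilon$ exists. It is homogeneous, subanalytic, and Lipschitz, and $\psi\mapsto d\psi$ respects composition. Hence $d\Psi$ is a bi-Lipschitz homeomorphism. For $x\in A$, the points $\Psi(\varepsilon x)$ lie in the graph of a single function $\theta$ for all small $\varepsilon$. So $\theta(0)=0$, and $d\Psi(x)$ lies in the graph of $d\theta$. Thus $\Psi$ and the functions may be assumed homogeneous. After taking maxima and minima, the functions may be ordered as $\theta_1\le\dots\le\theta_\ell$.

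Apply the inductive hypothesis to the sets $\{\theta_i=\theta_{i+1}\}$ and to the projections of the intersections of each graph with the image of each cone. If $\Phi'$ is the resulting homeomorphism of $\RR^{m-1}$, take $\Phi=(\Phi'\times\mathrm{id})\circ\Psi$ and the functions $\theta_i\circ\Phi'^{-1}$. Graph cells are compatible with the cones by construction. Bands are compatible because they are connected and miss $\Phi(A)$.
\end{proof}

The next lemma is the usual injective resolution of cellular sheaves \cite{She}, stated for towers.

\begin{lemma}\label{l:cells}
Fix a tower. Consider the category of derived sheaves whose cohomology is locally constant of finite rank on each cell.
\begin{enumerate}
\item\label{i:hom} If $A$ is a closed union of cells, then $\RHom(\kk_A,\kk_{\ol\sigma})$ is $\kk$ when $\sigma\subseteq A$ and is $0$ otherwise.
\item\label{i:equiv} The category is equivalent to the homotopy category of indicator complexes on closed cells.
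\item\label{i:mult} Each object $G$ is represented by such a complex in which $\kk_{\ol\sigma}$ occurs in degree $j$ with multiplicity $\dim H^{j+\dim\sigma}(i_y^!G)$, for any $y\in\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every point of $\ol\sigma$ has arbitrarily small open box neighborhoods that meet $\sigma$ in a contractible set. To see this, choose the last side of the box first, and then by induction choose the rest of the box small. The intersection with $\sigma$ is then a graph, or a band with nonempty fibers, over a contractible base. Hence $\kk_{\ol\sigma}\cong Rj_*\kk_\sigma$, where $j$ is the inclusion of $\sigma$. Item~\ref{i:hom} follows by adjunction.

By item~\ref{i:hom}, the functor from the homotopy category is fully faithful. It is essentially surjective because the $\kk_{\ol\sigma}$ generate the $\kk_\sigma$, by induction on dimension, and these generate the category.

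For item~\ref{i:mult}, cancel contractible summands until no differential has a nonzero component $\kk_{\ol\sigma}\to\kk_{\ol\sigma}$. Then apply $i_y^!$, noting that $i_y^!Rj_*\kk_\sigma$ is $\kk[-\dim\sigma]$ for $y\in\sigma$ and is $0$ for $y\notin\sigma$.
\end{proof}

\subsection{Sweeping a cell by a narrow cone}

Fix $M\ge1$. Set $N=(1+M)^n$ and $L_j=(2N)^{n+1-j}$ for $1\le j\le n+1$, and let
\begin{equation}\label{eq:lambda}
  \lambda=\Big\{(\xi,t)\in\RR^n\times\RR\ \Big|\ t\ge\sum_{j=1}^nL_j|\xi_j|\Big\}.
\end{equation}

\begin{lemma}\label{l:sweep}
Let $A'\subseteq\RR^n$ be as in Definition~\ref{d:retraction}, with coordinate retraction $r$, and let
\[
  A=\{(\xi,t)\mid\xi\in A'\text{ and }a(\xi)\le t\le b(\xi)\},
\]
where $a\le b$. Suppose that $b$ is finite and that every finite function among $a_j,b_j,a,b$ is $M$-Lipschitz for the $\ell^1$ norm. Then addition is proper on $A\times(-\lambda)$, and its fibers $A\cap(y+\lambda)$ are empty or contractible. Its image is $A-\lambda=D_f$, where
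\[
  f(\eta)=b\big(r(\eta)\big)-\sum_{j=1}^nL_j\,|r(\eta)_j-\eta_j|.
\]
\end{lemma}
\begin{proof}
Properness holds because $L_j>M$ for all $j\le n$. Write $y=(\eta,u)$ and
\[
  \varphi(\xi)=b(\xi)-\sum_{j=1}^nL_j|\xi_j-\eta_j|.
\]
Raising $t$ to $b(\xi)$ deformation retracts $A\cap(y+\lambda)$ onto a copy of $E_n=\{\xi\in A'\mid\varphi(\xi)\ge u\}$.

Call the $i$th coordinate of $\xi\in A'$ \emph{settled} if $\xi_i$ is the point of $[a_i,b_i]$ nearest to $\eta_i$. A settled coordinate is an $M$-Lipschitz function of the earlier ones. Let $E_j\subseteq E_n$ be the set where all coordinates after the $j$th are settled.

Starting in $E_j$, move $\xi_j$ linearly to its settled position, keeping the earlier coordinates fixed and the later ones settled. When $\xi_j$ moves by $\delta$, the quantity $|\xi_j-\eta_j|$ drops by $\delta$. Meanwhile $\xi$ moves by at most $(1+M)^{n-j}\delta\le N\delta$ in the $\ell^1$ norm, and $b$ changes by at most $N\delta$. So $\varphi$ grows by at least
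\[
  (L_j-NL_{j+1}-N)\,\delta\ge0.
\]
Therefore $E_j$ deformation retracts onto $E_{j-1}$. Finally, $E_0$ is the point $r(\eta)$ if $f(\eta)\ge u$, and it is empty otherwise.
\end{proof}

\subsection{Differences of convex functions}

The last tool writes each element of $\HH$ as a difference of support functions.

\begin{defn}
A function $g$ \emph{controls} $h$ on a convex set if $g+h$ and $g-h$ are both convex there. A family of functions $g_a$ on $\RR^m$ is \emph{admissible} if
\[
  g_a(x)=\int_{[0,1]^k}G(a,c,x)\,dc
\]
for a subanalytic function $G$ that vanishes at $x=0$ and is Lipschitz in $x$, uniformly in $a$ and $c$.
\end{defn}

Admissible families are closed under sums, linear substitutions in $x$, integration over a bounded parameter, and gluing over a finite subanalytic partition of the parameter space. Constants do not affect control, so the normalization at $x=0$ is left implicit below.

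\begin{lemma}\label{l:control}
Every subanalytic family of uniformly Lipschitz functions $h_a$ on $\RR^m$ is controlled, on any given open ball $B$, by an admissible family.
\end{lemma}
\begin{proof}
Use induction on $m$, the case $m=0$ being trivial. The parameter $a$ is suppressed. Every set and function chosen below varies in a subanalytic family, after splitting the parameter space into finitely many pieces, and every constant is independent of $a$.

\smallskip\noindent\emph{Step 1: choose cells.}
A nonzero quadratic form is nonzero on every vector of some basis. By compactness there are $\varepsilon>0$ and finitely many bases with the following property: each nonzero form $H$ satisfies $|H(e)|>\varepsilon\|H\|$ for all vectors $e$ in one of these bases.

Off a nowhere dense subanalytic set, $h$ is $C^2$ and either is locally affine or has nonzero Hessian. For each basis, apply Theorem~\ref{t:quoted}.\ref{i:pawlucki}, in the coordinates of that basis, to the open subset of $B$ where the Hessian satisfies the inequality for that basis. Apply it also to the open subset where $h$ is locally affine. The result is a finite family of cells $S_\nu$ with dense union in $B$, each an $M$-cell in its own linear coordinates $(x',t)$. On each cell, either $h$ is affine, or $u=\partial_th$ satisfies
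\begin{equation}\label{eq:slope}
  \partial_tu\ne0\quad\text{and}\quad|\nabla u|\le M|\partial_tu|,
\end{equation}
after enlarging $M$.

\smallskip\noindent\emph{Step 2: extend from one cell.}
The claim is that for each cell $S=S_\nu$ there is a subanalytic uniformly Lipschitz function $f=f_\nu$ on $\RR^m$ that equals $h$ on $\ol S$ and has an admissible control $g_\nu$ on $B$. This is clear if $h$ is affine on $S$.

Otherwise, change the sign of $h$ if necessary so that $\partial_tu>0$. Write $S=\{x'\in S',\ \alpha<t<\beta\}$, and choose a constant $L$ with $|u|\le L$. For $|c|\le L$, let $\alpha_c(x')\in[\alpha(x'),\beta(x')]$ be the number such that, within $S$, the inequality $u>c$ holds exactly when $t>\alpha_c(x')$.

The functions $\alpha_c$ are uniformly Lipschitz. Indeed, let $x'(s)$ be a path of unit speed in $S'$, and let $t(s)=t_0+Ms$ with $t_0>\alpha_c(x'(0))$. Along $(x'(s),t(s))$, neither $t-\alpha$ nor $t-\beta$ decreases. By \eqref{eq:slope}, $u$ does not decrease while this path remains in $S$. Hence $t(s)\ge\alpha_c(x'(s))$ for all $s$. So $\alpha_c$ is $M$-Lipschitz for the inner distance on $S'$, which is comparable to the Euclidean distance.

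Write the coordinate retraction onto $\ol S$ as $(x',t)\mapsto(r'(x'),t^*)$, and define
\[
  f(x',t)=h\big(r'(x'),t^*\big)+L|t-t^*|.
\]
Extend $\alpha$ and $\alpha_c$ to $\ol{S'}$ by continuity, and then to $\RR^{m-1}$ by composing with $r'$. Then
\begin{equation}\label{eq:layers}
  f(x',t)=h\big(r'(x'),\alpha(x')\big)-L\big(t-\alpha(x')\big)+\int_{-L}^L\big(t-\alpha_c(x')\big)_+\,dc.
\end{equation}
To check this for $x'\in S'$, note that the two sides agree at $t=\alpha$ and have the same derivative in $t$. That derivative is $-L$ below $S$, is $u$ in $S$, and is $L$ above $S$. The identity extends to all $x'$ by continuity and the definition of the extensions.

By induction, on a ball containing the projection of $B$, the function $h(r',\alpha)+L\alpha$ has an admissible control, and the family $\alpha_c$ has admissible controls $g_c$. The function
\[
  (t-\alpha_c)_++g_c=\max(t-\alpha_c+g_c,\ g_c)
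\]
is convex. So $(t-\alpha_c)_++2g_c$ controls $(t-\alpha_c)_+$. Integrating over $c$ and using \eqref{eq:layers} proves the claim.

\smallskip\noindent\emph{Step 3: patch.}
This is the mixing lemma of Vesel\'y and Zaj\'\i\v cek \cite{VZ}. Set
\[
  g=\sum_{\mu,\nu}\big(|f_\mu-f_\nu|+g_\mu+g_\nu\big).
\]
This family is admissible, and each summand is convex on $B$ because it is a maximum of two convex functions. Any segment in $B$ splits into finitely many closed subsegments, on each of which $h$ equals some $f_\nu$. On such a subsegment $g\pm h$ is convex, thanks to the summand with $\mu=\nu$.

Consider a point where $h$ switches from $f_\mu$ to $f_\nu$. Let $J$ denote the jump of the derivative along the segment at that point. Put $d=f_\nu-f_\mu$, with one-sided derivatives $d'_\pm$. Then
\[
  2J(h)=J(f_\mu)+J(f_\nu)+d'_++d'_-\quad\text{and}\quad J(|d|)=|d'_+|+|d'_-|.
\]
Hence $2|J(h)|\le J(|d|+g_\mu+g_\nu)\le J(g)$. So $g\pm h$ is convex on the whole segment.
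\end{proof}

\begin{prop}\label{p:dc}
Given finitely many functions $h_i\in\HH$, there is a convex body $K$, definable in $\Rexp$, such that every $h_K+h_i$ is the support function of a convex body.
\end{prop}
\begin{proof}
Let $g$ be a sum of admissible controls for the $h_i$ on the unit ball. It is definable in $\Rexp$ by Theorem~\ref{t:quoted}.\ref{i:clr}. The directional derivative of a convex function at the origin is homogeneous and convex. Since $h_i$ is its own directional derivative, the directional derivative of $g$ at the origin serves as $h_K$.
\end{proof}

\section{Resolutions by convex bodies}\label{s:res}

The resolution is first built for the half-space transform, where no twist is needed.

\begin{lemma}\label{l:graphs}
If $F\in\sD(V)$, then $\wh F$ is locally constant off the graphs of finitely many functions in $\HH$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the union of the microsupport $\msupp(F)$ and its antipode. It is a closed conic subanalytic set, and the form $\xi\,dx$ vanishes on every subanalytic submanifold of it \cite[\S8.3 and Theorem~8.4.2]{KS90}. The nonzero covectors in $\msupp(\kk_Z)$ are multiples of $d(t-\xi(x))$ at points where $t=\xi(x)$. The microsupport estimates for pullback, tensor product, and proper direct image \cite[Propositions~5.4.5, 5.4.14, and~5.4.4]{KS90} therefore show that $\wh F$ is locally constant off the closed cone
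\[
  \Sigma=\{(\xi,\xi(x))\mid(x,\xi)\in\Lambda\}.
\]

Since $\xi\,dx$ vanishes along $\Lambda$, each $\xi$ has only finitely many points of $\Sigma$ over it. By definable choice, the part of $\Sigma$ over the unit sphere is a finite union of graphs of functions $\varphi(\xi)=\xi(x(\xi))$. Here $x(\xi)$ is a subanalytic $C^1$ map on a submanifold of the sphere, with $(x(\xi),\xi)\in\Lambda$. Because $\xi\,dx=0$, the differential $d\varphi=x(\xi)\,d\xi$ is bounded.

By Theorem~\ref{t:quoted}.\ref{i:kurdyka}, after subdividing the domains, each $\varphi$ is $L$-Lipschitz for some $L$. Extend it to the sphere by $\xi\mapsto\inf_\eta(\varphi(\eta)+L|\xi-\eta|)$, and then to $V^*$ by homogeneity.
\end{proof}

In the next two statements, an \emph{open half-space} is a set $\{x\in V\mid\xi(x)>t\}$, where $\xi=0$ is allowed.

\begin{prop}\label{p:dual}
Fix a subanalytic triangulation $\Delta$ of a compact subset of $V$. There are finitely many functions $h_\sigma\in\HH$, open half-spaces $U_\sigma$, and integers $0\le c(\sigma)\le n$ with the following property. For $F\in\sD_\Delta$, the transform $\wh F$ is naturally isomorphic to an indicator complex $E(F)$ with terms
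\[
  E^j(F)=\bigoplus_\sigma H^{j-c(\sigma)}(U_\sigma;F)\otimes\kk_{D_{h_\sigma}},
\]
and $E$ is a triangulated functor to the homotopy category.
\end{prop}
\begin{proof}
Identify $V^*$ with $\RR^n$, and let the ball $B_R$ of radius $R$ about the origin contain the triangulated set.

\smallskip\noindent\emph{Step 1: choose a tower.}
Apply Lemma~\ref{l:graphs} to the sheaves $\kk_s$ for the open simplices $s$ of $\Delta$. Add the function $R|\xi|$, and sort the resulting functions into $h_1\le\dots\le h_\ell$. For each $i$ and $s$, partition $V^*$ into finitely many subanalytic cones over which $\wh{\kk_s}$ is locally constant along the graph of $h_i$. Apply Lemma~\ref{l:tower} to these cones and to the sets $\{h_i=h_{i+1}\}$, obtaining a homeomorphism $\Phi$ and a tower on $\RR^n$. The functions $h_i\circ\Phi^{-1}$ extend this to a tower on $\RR^n\times\RR$. For $F\in\sD_\Delta$, put
\[
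  G=(\Phi\times\mathrm{id})_*\wh F.
\]
The cohomology of $G$ is locally constant on every cell, because this is true for the generators $\kk_s$.

\smallskip\noindent\emph{Step 2: resolve by closed cells.}
For each cell $\sigma$, let $c(\sigma)$ be its codimension. Pick a point $(\Phi(\xi),t)\in\sigma$ and set $U_\sigma=\{\xi>t\}$. By Lemma~\ref{l:cells} and Proposition~\ref{p:transform}.\ref{i:costalk}, the object $G$ is represented by an indicator complex $I$, functorial up to homotopy, in which $\kk_{\ol\sigma}$ occurs in degree $j$ with multiplicity $\dim H^{j-c(\sigma)}(U_\sigma;F)$.

This multiplicity vanishes when $\sigma$ is the origin or lies above the graph of $h_\ell\circ\Phi^{-1}$, since then $U_\sigma$ misses $B_R$. Discard those cells. Each remaining cell has $c(\sigma)\le n$ and is bounded above by a finite function.

\smallskip\noindent\emph{Step 3: sweep.}
Choose $M\ge1$ to bound the $\ell^1$ Lipschitz constants of all functions in the tower and of the functions $\xi\mapsto\langle\Phi^{-1}(\xi),x\rangle$ for $x\in B_R$. Let $\lambda$ be the cone \eqref{eq:lambda}.

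The object $G$ is the integral transform of $F$ whose kernel is the constant sheaf on
\[
  \{(x,\xi,t)\mid x\in B_R\text{ and }t\le\langle\Phi^{-1}(\xi),x\rangle\}.
\]
Apply Lemma~\ref{l:sweep}, with $A'=\RR^n$, to the slice of this set over each $x$. It shows that convolving the kernel with $\kk_{-\lambda}$ in the variables $(\xi,t)$ does not change it. Hence the restriction $\kk_{-\lambda}\to\kk_{\{0\}}$ induces an isomorphism $G*\kk_{-\lambda}\to G$.

On the other hand, Lemmas~\ref{l:sweep} and~\ref{l:fibers} identify $I*\kk_{-\lambda}$ with the complex $I^\lambda$ that has the matrices of $I$ and has $\kk_{\ol\sigma-\lambda}$ in place of $\kk_{\ol\sigma}$. Moreover $\ol\sigma-\lambda=D_{f_\sigma}$ with $f_\sigma\in\HH(\RR^n)$. Thus $G\cong I^\lambda$, naturally in $F$. Take $h_\sigma=f_\sigma\circ\Phi$, and let $E(F)$ be the pullback of $I^\lambda$ along $\Phi\times\mathrm{id}$.
\end{proof}

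Undoing the transform gives the main theorem.

\begin{thm}\label{t:res}
Fix a subanalytic triangulation $\Delta$ of a compact subset of $V$. There are a convex body $K$ and finitely many convex bodies $K_\sigma$, open half-spaces $U_\sigma$, and integers $0\le c(\sigma)\le n$ with the following property. For every $F\in\sD_\Delta$, the convolution $F*\kk_K$ is isomorphic to a convex complex $C(F)$ with terms
\[
  C^j(F)=\bigoplus_\sigma H^{j-c(\sigma)}(U_\sigma;F)\otimes\kk_{K_\sigma}.
\]
In addition:
\begin{enumerate}
\item $C$ is a triangulated functor to the homotopy category of convex complexes, and the isomorphism is natural in $F$;
\item if $F$ has cohomology only in degrees $[a,b]$, then $C(F)$ is concentrated in degrees $[a,b+2n]$;
\item each difference $h_{K_\sigma}-h_K$ lies in $\HH$, and all of the bodies are definable in $\Rexp$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition~\ref{p:dc} to the functions $h_\sigma$ from Proposition~\ref{p:dual}. Let $K_\sigma$ be the convex body with support function $h_K+h_\sigma$. Then $K_\tau\subseteq K_\sigma$ exactly when $h_\tau\le h_\sigma$. So replacing $\kk_{D_{h_\sigma}}$ by $\kk_{K_\sigma}$ and keeping the matrices turns $E(F)$ into a convex complex $C(F)$, and it turns chain maps and homotopies into chain maps and homotopies.

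By Proposition~\ref{p:transform}.\ref{i:convex}, the transform of $C(F)$ is the shear of $E(F)\cong\wh F$ by $h_K$. By Proposition~\ref{p:transform}.\ref{i:shear}, this is the transform of $F*\kk_K$. Full faithfulness yields the natural isomorphism $C(F)\cong F*\kk_K$. The degree bound holds because $c(\sigma)\le n$ and open subsets of $V$ have cohomological dimension at most $n$.
\end{proof}

\begin{thmprime}
For a compactly supported derived sheaf $F$ on $V$, the following are equivalent.
\begin{enumerate}
\item $F$ is subanalytically constructible.
\item For some convex body $K$, the convolution $F*\kk_K$ is isomorphic to a convex complex in which every body $A$ satisfies $h_A-h_K\in\HH$.
\end{enumerate}
\end{thmprime}
\begin{proof}
Theorem~\ref{t:res} gives one implication. If the second condition holds, then by Proposition~\ref{p:transform} the transform $\wh F$ is an indicator complex on the subanalytic sets $D_{h_A-h_K}$. So $\wh F$ is constructible, and hence so is $F$.
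\end{proof}

\begin{remark}\label{r:shape}
Take $F=\kk_X$ for a compact subanalytic set $X$. Theorem~\ref{t:res} gives one finite complex of vector spaces, with a basis labeled by convex bodies. For every point $x$, the basis vectors whose bodies contain $x$ span a quotient complex that computes the cohomology of $X\cap(x-K)$. By Proposition~\ref{p:dual}, the basis vectors with $h_\sigma(\xi)\ge t$ likewise compute the cohomology of $X\cap\{\xi\ge t\}$. So the persistent homology transform of a curved shape has an exact finite model, as it does for a polyhedron.
\end{remark}

\begin{remark}\label{r:length}
The number $2n$ cannot be lowered below $n$. Let $F$ be the direct sum of the constant sheaves on a point and on an open ball. Then $R\Gamma(V;F*\kk_K)\cong\kk\oplus\kk[-n]$ for every $K$. The global cohomology of a convex complex is computed term by term, so any convex complex for $F*\kk_K$ is nonzero in degrees $0$ and $n$.
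\end{remark}

\section{Generators, relations, and invertible objects}\label{s:pres}

Convex geometry determines the morphisms of $\sD(V)$ as well as its objects.

\begin{defn}\label{d:virtual}
For $h\in\HH$, use Proposition~\ref{p:dc} to write $h=h_{K'}-h_K$. The \emph{virtual convex body} with support function $h$ is $\OO(h)=\kk_{K'}*\kk_K^{-1}$.
\end{defn}

By Proposition~\ref{p:transform}, the transform of $\OO(h)$ is $\kk_{D_h}$. Hence $\OO(h)$ lies in $\sD(V)$ and depends only on $h$, up to isomorphism. The same proposition gives $\OO(h)*\OO(h')\cong\OO(h+h')$.

\begin{defn}
Let $\sK(\HH)$ be the homotopy category of bounded complexes of finite direct sums of symbols $[h]$ for $h\in\HH$. Here $\Hom([h],[h'])$ is $\kk$ if $h\ge h'$ and is $0$ otherwise, and composition is multiplication. A \emph{Mayer--Vietoris complex} is one of the form
\[
  [\max(h,h')]\xrightarrow{\ (1,1)\ }[h]\oplus[h']\xrightarrow{\ (1,-1)\ }[\min(h,h')].
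\]
\end{defn}

\begin{thm}\label{t:pres}
The assignment $[h]\mapsto\OO(h)$ induces an equivalence to $\sD(V)$ from the Verdier quotient of $\sK(\HH)$ by the triangulated subcategory that the Mayer--Vietoris complexes generate.
\end{thm}
\begin{proof}
Identify $[h]$ with $\kk_{D_h}$. The half-space transform is fully faithful and its image contains every $\kk_{D_h}$. This defines a triangulated functor $\sK(\HH)\to\sD(V)$. It is essentially surjective by Proposition~\ref{p:dual}.

Next, the functor becomes fully faithful modulo acyclic complexes. Let $E$ and $E'$ be objects of $\sK(\HH)$. Run the proof of Proposition~\ref{p:dual} for a triangulation $\Delta$ such that $\sD_\Delta$ contains $\OO(h)$ for every $h$ occurring in $E$ or $E'$, and suppress $\Phi$ from the notation. Each such $D_h$ is a union of cells. After enlarging $M$, it also satisfies $D_h-\lambda=D_h$.

Let $I$ and $I^\lambda$ be the complexes attached to $E'$, so that restriction $I^\lambda\to I$ is a quasi-isomorphism. By Lemma~\ref{l:cells}.\ref{i:hom}, morphisms $E\to I$ in the derived category are homotopy classes of chain maps. The same holds for morphisms $E\to I^\lambda$, because $D_h$ contains $\ol\sigma$ exactly when it contains $\ol\sigma-\lambda$. This applies equally with $E'$ in place of $E$, so there is a chain map $E'\to I^\lambda$ that is a quasi-isomorphism. It follows that every morphism $E\to E'$ in the derived category is a fraction $E\to I^\lambda\leftarrow E'$. It also follows that a chain map $E\to E'$ that vanishes in the derived category becomes null-homotopic in $I^\lambda$. This is the required full faithfulness.

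Mayer--Vietoris complexes are acyclic. It remains to show that they generate every acyclic complex $E$. The sets $D_h$ occurring in $E$ generate a finite lattice under union and intersection; consider only complexes on members of this lattice. Call a member $D'$ \emph{irreducible} if it is not a union of two smaller members. Then $D'$ has a point $y$ lying in no smaller member, and $\Hom(\kk_D,\kk_{D'})$ is dual to the stalk $(\kk_D)_y$ for every member $D$. Thus every chain map from an acyclic complex to a complex of irreducibles is null-homotopic.

By induction on the lattice, Mayer--Vietoris complexes and irreducibles together generate all complexes. By the orthogonality just proved, there is a distinguished triangle $E_1\to E\to E_2$ with $E_1$ generated by Mayer--Vietoris complexes and $E_2$ a complex of irreducibles. Then $E_2$ is acyclic, so its identity is null-homotopic. Hence $E\cong E_1$.
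\end{proof}

\begin{thm}\label{t:pic}
The map $(d,h)\mapsto\OO(h)[d]$ is an isomorphism from $\ZZ\times\HH$ to the group of isomorphism classes of convolution-invertible objects in $\sD(V)$. In particular, every invertible object is a shift of $\kk_{K'}*\kk_K^{-1}$ for two convex bodies $K$ and $K'$.
\end{thm}
\begin{proof}
The map is an injective homomorphism by the comments after Definition~\ref{d:virtual}. Let $F$ be invertible. Linear direct images respect convolution, so after a shift $R\Gamma(V;F)\cong\kk$. For $\xi\ne0$, the invertible object $R\xi_*F$ on $\RR$ has endomorphism ring $\kk$. By the barcode decomposition \cite[\S1]{KS18} it is a shifted constant sheaf on one interval. The interval is closed or open, since its cohomology is nonzero. (Compare \cite{Ben}.)

Consequently there is a number $h(\xi)$ such that the restriction $R\Gamma(V;F)\to\wh F_{(\xi,t)}$ is an isomorphism for $t\le h(\xi)$ and has zero target for $t>h(\xi)$. The same holds for $\xi=0$ with $h(0)=0$. Thus $\wh F\cong\kk_{D_h}$, and $h$ is homogeneous and subanalytic.

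Suppose that $F$ is supported in the ball of radius $R$ about the origin, and that $t'\le t-R|\xi-\xi'|$. Within that ball, $\{\xi\ge t\}$ is contained in $\{\xi'\ge t'\}$. So the restriction to $\wh F_{(\xi,t)}$ factors through $\wh F_{(\xi',t')}$, and $(\xi,t)\in D_h$ implies $(\xi',t')\in D_h$. Hence $h$ is $R$-Lipschitz, and $F\cong\OO(h)$.
\end{proof}

\section{Stratifications for arbitrary cones}\label{s:strat}

Let $Q_+\subseteq V$ be a closed convex cone containing no line. The terminology is that of \cite{Mil23}. A \emph{downset} is a set $D$ with $D-Q_+=D$, and an \emph{upset} is the complement of a downset. The open upsets form the \emph{conic topology}. A \emph{conic derived sheaf} is one pulled back from this topology. Equivalently, its microsupport lies in the negative polar cone of $Q_+$ \cite[Theorem~1.5]{KS18}.

\begin{cor}\label{c:downset}
Let $F=F_0*\kk_{-Q_+}$ with $F_0\in\sD_\Delta$, and let $K$ be as in Theorem~\ref{t:res}. Then $F*\kk_K$ is isomorphic to the indicator complex with the matrices of $C(F_0)$ on the closed convex downsets $K_\sigma-Q_+$. In particular this applies, with $F_0=F$, to every compactly supported constructible conic derived sheaf $F$.
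\end{cor}
\begin{proof}
Convolve the isomorphism of Theorem~\ref{t:res} with $\kk_{-Q_+}$, and apply Lemma~\ref{l:fibers} to addition on $K_\sigma\times(-Q_+)$. The last sentence holds because $F*\kk_{-Q_+}\cong F$ for a compactly supported conic derived sheaf \cite[Propositions~3.5.4 and~5.2.3]{KS90}.
\end{proof}

The bodies and matrices depend only on $F_0$, so one resolution serves all cones at once. The corollary also covers multiparameter persistence. If $f:X\to V$ is a continuous subanalytic map on a compact set and $F_0=Rf_*\kk_X$, then the stalk of $F$ at $v$ is the cohomology of $f^{-1}(v+Q_+)$.

\begin{cor}\label{c:strat}
In the situation of Corollary~\ref{c:downset}, there are finitely many disjoint strata, locally closed in the conic topology, whose closures have union the support of $F*\kk_K$ and on each of which the cohomology of $F*\kk_K$ is constant. If $Q_+$ is subanalytic, then the strata are definable in $\Rexp$.
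\end{cor}
\begin{proof}
Partition $V$ according to which of the downsets $K_\sigma-Q_+$ contain a given point. Each part is a closed downset intersected with an open upset, and the complex in Corollary~\ref{c:downset} is constant on it. Keep the parts on which its cohomology is nonzero.
\end{proof}

The following example shows that the body $K$ cannot be dropped from either corollary, and therefore cannot be dropped from Theorem~\ref{t:res}.

\begin{example}\label{e:round}
Let $V=\RR^2\times\RR$ and $Q_+=\{(x,t)\mid t\ge|x|\}$. Let $\Gamma=\{(s,s^2)\mid1\le s\le2\}$, and set
\[
  F=(\kk_{\Gamma\times\{0\}}*\kk_{-Q_+})\otimes\kk_{\{t>|x|-T\}}
\]
for a large constant $T$. This is a compactly supported semialgebraically constructible conic sheaf. Where $t>|x|-T$, the dimension of its stalk at $(x,t)$ is the number of components of the intersection of $\Gamma$ with the closed disk of center $x$ and radius $-t$.

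For $1<a<2$, the osculating circle of $\Gamma$ at $s=a$ has center $e(a)=(-4a^3,\,3a^2+\frac12)$ and radius $\rho(a)=\frac12(1+4a^2)^{3/2}$. Its disk cuts $\Gamma$ in the single arc $(s-a)^3(s+3a)\le0$. Nearby disks cut $\Gamma$ in the two arcs
\[
  (s-a)\big((s-a)^2-\varepsilon^2\big)(s+3a)\le0.
\]
So $F$ is not locally constant near any point of the curve $c(a)=(e(a),-\rho(a))$.

Now $\rho'=|e'|$, and the curve $e$ contains no line segment. Hence $\rho(b)-\rho(a)>|e(b)-e(a)|$ for $a<b$, which says that $c(a)-c(b)$ is interior to $Q_+$. No two points in the boundary of an upset or downset differ by an interior point of $Q_+$. So each such boundary contains at most one point of the curve $c$.

A finite resolution by upsets or downsets, or a locally finite conic stratification subordinate to $F$, would make $F$ locally constant off countably many such boundaries. Therefore $F$ has neither.
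\end{example}

\begin{remark}\label{r:miller}
Example~\ref{e:round} satisfies the hypotheses of \cite[Theorem~4.5 and Corollary~5.2]{Mil23} but not their conclusions. The proof there treats a subanalytic triangulation as a constant subdivision. That step needs the comparable pairs in a product of two simplices to form a connected set, which holds for convex cells but can fail for curved ones. The example has no bearing on the PL statements of \cite{Mil23}. Nor does it contradict \cite[Conjecture~3.17]{KS17} as originally posed, which allows passage to a narrower cone. Corollary~\ref{c:strat} keeps the cone and twists the sheaf instead.
\end{remark}

\end{document}
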